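# A Spin-Independent Area Law for Valence-Bond-Solid States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement of a block of spins in the Valence-Bond-Solid (VBS) state with $M$ valence bonds on each edge of a graph. In a chain, a large block has entropy $\ln(M+1)$ per cut edge. We prove that higher dimensions behave differently. On every graph of bounded degree, the entropy is at least a constant times the number of cut edges. On bipartite lattices, the entropy per cut edge of a large block is strictly below $\ln(M+1)$, and it is also below the logarithm of the plaquette length. Neither the lower constant nor the last bound depends on the spin. We prove that the area-law coefficient exists for the Cayley tree and for a disc in the hexagonal lattice. For the tree and for all hypercubic lattices we calculate its large spin limit exactly.

## 1. Introduction

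The entanglement of a ground state is measured by the entropy of a block of spins. In many systems this entropy grows like the boundary of the block, a behavior known as the area law. Proofs of the area law usually give only an upper bound [1]. In an interacting model beyond one dimension, little is known rigorously about the coefficient.

The model of I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki (AKLT) [2] is a natural place to study this coefficient. Its ground state, the VBS state, is known on every graph [3,4,5]. Suppose that each edge carries $M$ valence bonds and that $n$ edges join the block to its environment. Y. Xu and V. E. Korepin showed that the density matrix is supported on the ground space of the block Hamiltonian [6,7]. If that space has dimension $deg$, the entropy satisfies

$$S\le \ln(deg)\le n\ln(M+1). \tag{1}$$

For a long block in a chain this bound is saturated [8,9]. The review [7] ends with two open problems, the Cayley tree and a disc in the hexagonal lattice. In both it expects $S\simeq\alpha n$ with $\alpha$ strictly below $\ln(M+1)$, and for the disc it also expects $\alpha>0$.

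For the tree of degree three with $M=1$, H. Fan, V. E. Korepin and V. Roychowdhury [10] obtained upper bounds from subadditivity and estimated the coefficient numerically. H. Katsura *et al.* [11] conjectured that $\alpha<\ln2$ on the square and hexagonal lattices with $M=1$. They supported this by Monte Carlo data and by solving ladders. The boundary theory was then studied numerically and perturbatively [12,13,14]. More recently, T. Jackson, B. Nachtergaele and A. Young proved that ground states of the hexagonal model are locally indistinguishable [15]. To our knowledge, (1) has remained the best proved bound on the coefficient for lattices with loops, and the dependence on the spin has not been determined.

We prove the conjectured inequalities of [7] and [11], and show that (1) has the wrong order of magnitude for large spin. For example, for a cube in $\mathbb Z^d$, $d\ge2$, and every $M$,

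$$\frac{n}{512\,d^4}\le S\le \ln(M+1)+(n-1)\ln4 .$$

The rest of the paper is organized as follows:

1. The model, and a correlation inequality on bipartite graphs. (§2)
2. The lower bound on every graph and the upper bounds on bipartite graphs. (§3)
3. Reduction of the entropy to finite boxes, and the large spin limit of a box. (§4)
4. The Cayley tree: existence of the coefficient, and its large spin limit. (§5)
5. The hexagonal lattice: existence of the coefficient for a disc. (§6)
6. The hypercubic lattice: the exact large spin limit. (§7)
7. A summary with open problems. (§8)

## 2. The General AKLT Model

### 2.1. The VBS State

Let $G$ be a finite simple graph with degrees $1\le z_v\le z$. The spin at $v$ is $N_v/2$, where $N_v=z_vM$. We represent a state of spin $N/2$ by a homogeneous polynomial of degree $N$ in $u=(x,y)\in\mathbb C^2$. The norm is $\|f\|^2=(N+1)\int|f(u)|^2du$, where $du$ is the uniform probability measure on unit spinors. An orthonormal basis is

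$$|j\rangle=\binom Nj^{1/2}x^{N-j}y^j,\qquad j=0,\dots,N. \tag{2}$$

The VBS state is

$$\Psi=\prod_{\langle kl\rangle}[u_k,u_l]^M,\qquad [u_k,u_l]=x_ky_l-y_kx_l .$$

We divide the vertices into a block $B$ and an environment $E$. There are $n$ cut edges, and their ends form the sets $\partial B$ and $\partial E$. The Rényi entropy $S_q(B)=(1-q)^{-1}\ln\operatorname{tr}\rho_B^q$ is non-increasing in $q$, and $S=S_1$ is the von Neumann entropy. We write $H_q(p)$ for the Rényi entropy of the distribution $(1-p,p)$, and

$$g(x)=(1+x)\ln(1+x)-x\ln x\le 1+\ln(1+x).$$

A mode with mean occupation $x$ has entropy at most $g(x)$.

### 2.2. The Coherent State Measurement

Measuring a spin in the coherent state basis gives a point $\Omega_v$ on the sphere [3]. The outcomes have joint density proportional to $|\Psi|^2$. Measuring a set $A$ leaves the other spins in the pure state obtained by substituting the outcomes $\Omega_A$ into $\Psi$.

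Below, $I$ denotes mutual information and $h$ denotes differential entropy relative to the uniform probability measure. Conditioning on $\Omega_A$ includes the average over outcomes. We use three standard facts [16,17].

* **(M1)** The density of $\Omega_v$, given any other outcomes, is at most $N_v+1$.
* **(M2)** For disjoint sets of spins $Q$ and $Q'$, the Holevo bound gives $I(\Omega_Q:Q')\le S(Q)$.
* **(M3)** Under any measurements performed separately in $B$ and $E$, the ordered Schmidt weights of a pure state are majorized by the average of the ordered weights afterwards.

If $G$ is bipartite, a rotation of the odd sublattice turns $[u_k,u_l]$ into $x_kx_l+y_ky_l$, up to sign. Put $\hat u_v=u_v$ on even sites and $\hat u_v=\bar u_v$ on odd sites. We then label outcomes by $P_v=|\hat u_v\rangle\langle\hat u_v|=(1+\Omega_v\cdot\sigma)/2$, and define

$$W_{kl}=\operatorname{tr}P_kP_l=\frac{1+\Omega_k\cdot\Omega_l}{2},\qquad \tau_{kl}=1-W_{kl}=\frac{|\Omega_k-\Omega_l|^2}{4}.$$

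The outcomes form a classical ferromagnet with weight $\prod_{\langle kl\rangle}W_{kl}^M$ and partition function $Z(G)$. Its averages are written $\langle\cdot\rangle$. Note that $\sqrt\tau$ is a metric, and that $W$ is uniform on $[0,1]$ under the uniform measure.

### 2.3. A Correlation Inequality

The next lemma says that the correlation between two spins is never weaker than in a chain. The positivity behind it is that of the usual loop expansion of VBS states. Put

$$\eta=\frac{M}{M+2}=e^{-2\beta},\qquad\text{so that }M\beta\le1 .$$

**Lemma 1.** *Let $k\ne l$ be vertices at distance $\ell\le\infty$ in a bipartite graph. Then*

$$\langle\Omega_k\cdot\Omega_l\rangle\ge\eta^\ell,\qquad \langle W_{kl}^M\rangle\ge\frac1{1+M\tanh\beta\ell}, \tag{3}$$

$$\langle\tau_{kl}\rangle\le\frac{\ell}{M+2},\qquad \langle\tau_{kl}^2\rangle\le\frac{2\ell^4}{M^2}. \tag{4}$$

*Proof.* The weight is a product of traces of words in the matrices $P_v$. The integral $\int P^{\otimes m}d\Omega$ is the sum of all permutation operators divided by $(m+1)!$. Integrating out one spin therefore gives a non-negative combination of products of traces of words. The same holds if one additional word is left untraced.

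Suppose that only two matrices $P,P'$ remain, and let $W=\operatorname{tr}PP'$. Since $P^2=P$ and $PP'P=WP$, each trace equals $2$ or a power of $W$. Each untraced word is a power of $W$ times one of $1,P,P',PP',P'P$.

In particular, the density of $(\Omega_k,\Omega_l)$ is

$$\sum_jc_j\,(j+1)W_{kl}^j,\qquad c_j\ge0,\quad\sum_jc_j=1. \tag{5}$$

If $kl$ is an edge, only $j\ge M$ occurs. Under the $j$th density, the mean of $\Omega_k\cdot\Omega_l$ is $C_j=j/(j+2)$.

For $\ell=\infty$ the correlation vanishes. Otherwise, let $k'$ be the neighbor of $k$ on a shortest path to $l$. Omit the factor of the edge $kk'$ from the weight, multiply by $P_l$, and integrate out all spins except $k$ and $k'$. Take the real part of the trace with $\sigma$. This turns $P_l$ into $\Omega_l$, and turns $P_kP_{k'}$ into $(\Omega_k+\Omega_{k'})/2$. The result is therefore

$$a(W)\,\Omega_k+b(W)\,\Omega_{k'},\qquad W=W_{kk'},$$

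where $a$ and $b$ are polynomials with non-negative coefficients. With $\xi=\Omega_k\cdot\Omega_{k'}$ we get

$$Z(G)\big[\langle\Omega_k\cdot\Omega_l\rangle-\eta\langle\Omega_{k'}\cdot\Omega_l\rangle\big]=\int W^M\big[a(W)(1-\eta\xi)+b(W)(\xi-\eta)\big].$$

The first term is non-negative pointwise. The second has a non-negative integral, because $C_{M+j}\ge C_M=\eta$. Induction along the path proves the first inequality in (3).

Under the $j$th density in (5), the mean of $W^M$ is

$$\frac{j+1}{j+M+1}=\varphi(C_j),\qquad \varphi(C)=\Big(1+M\frac{1-C}{1+C}\Big)^{-1}.$$

The function $\varphi$ is increasing and convex on $[0,1]$. Jensen's inequality gives $\langle W_{kl}^M\rangle\ge\varphi(\eta^\ell)$, which is the second inequality in (3).

Finally, $\langle\tau_{kl}\rangle\le(1-\eta^\ell)/2\le\ell/(M+2)$. On an edge, (5) gives $\langle\tau^2\rangle\le2/M^2$. The triangle inequality for $\sqrt\tau$ in $L^4$ completes the proof of (4). ∎

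## 3. The Entropy of a Block on an Arbitrary Graph

### 3.1. The Lower Bound

We concentrate the entanglement on single edges by measuring the other spins, as in the study of localizable entanglement [18]. The main point is that an edge stays entangled by an amount that does not decrease with the spin.

**Lemma 2.** *Let $\chi(u,v)=[u,v]^Mf_1(u)f_2(v)$ be a non-zero state of two spins $N/2$ and $N'/2$. Its largest Schmidt weight is at most $1-M^2/(16NN')$. If $M=1$, it is at most $1-1/(1+NN')$.*

*Proof.* Normalize $\chi$ and put $t=M/\sqrt{NN'}$. Complete each unit spinor $u$ to an $SU(2)$ frame $(u,u^\perp)$. Let $\Pi_u$ project onto the states $j=0,1$ of the basis (2) in this frame. By Schur's lemma, $\frac{N+1}2\int\Pi_u\,du=1$. These projectors thus define a measurement, which we perform on both spins.

The outcome $(u,v)$ leaves a two-qubit state $J$, and has density $(N+1)(N'+1)\|J\|_2^2/4$. The entries of $J$ are the value and the derivatives of $\chi(u+su^\perp,v+s'v^\perp)$ at $s=s'=0$. Each derivative carries a factor $N^{-1/2}$ or $N'^{-1/2}$. Hence, almost everywhere,

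$$|\det J|=\frac{|\chi^2\,\partial_s\partial_{s'}\ln\chi|}{\sqrt{NN'}}=\frac{t\,|\chi(u,v)|^2}{|[u,v]|^2}\ge t\,|\chi(u,v)|^2 .$$

Here $f_1$ and $f_2$ drop out of the mixed derivative, and we used $[u,v][u^\perp,v^\perp]-[u,v^\perp][u^\perp,v]=1$.

The concurrence $\mathcal C=2|\det J|/\|J\|_2^2$ therefore has mean at least $t/2$. The larger Schmidt weight of $J$ is $(1+\sqrt{1-\mathcal C^2})/2$, a concave decreasing function of $\mathcal C$. By (M3), the largest weight of $\chi$ is at most $(1+\sqrt{1-t^2/4})/2\le1-t^2/16$.

For $M=1$ we have $\chi=xf_1\otimes yf_2-yf_1\otimes xf_2$. Multiplication by a linear form is a creation operator acting on $N-1$ Schwinger bosons. So the two eigenvalues of the Gram matrix of $(xf_1,yf_1)$ have ratio at most $N$, and likewise $N'$ for $f_2$. The two Schmidt weights then have ratio at most $NN'$. ∎

Call a set of cut edges *separated* if no two of them share a vertex or are joined by an edge. A greedy choice gives a separated set of size

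$$\nu\ge\frac{n}{2z(z-1)+1}\ge\frac n{2z^2}. \tag{6}$$

**Theorem 1.** *Let $G$ and $B$ be arbitrary, and suppose there are $\nu$ separated cut edges. Put $p=1/(16z^2)$, or $p=1/(1+z^2)$ if $M=1$. Then the spectrum of $\rho_B$ is majorized by $(1-p,p)^{\otimes\nu}$. In particular, for every $q\in[0,\infty]$ and every $M$,*

$$S_q(B)\ge\nu H_q(p)\ge\frac n{32z^4},$$

*where the last inequality holds for a set satisfying (6).*

*Proof.* Measure all spins except the ends of the $\nu$ edges. What remains is a product of $\nu$ states of the form in Lemma 2, with $N,N'\le zM$. The weights of each factor are majorized by $(1-p,p)$. Majorization is preserved by tensor products, so (M3) proves the first claim. Rényi entropies are Schur concave, and $H_q(p)\ge-\ln(1-p)\ge p$. ∎

### 3.2. The Upper Bounds

**Theorem 2.** *Let $G$ be bipartite and let $B$ be arbitrary.*

*(a) Order the cut edges as $e_1,\dots,e_n$. Let $G_i$ consist of all uncut edges together with $e_1,\dots,e_i$. Let $\ell_i\le\infty$ be the distance in $G_{i-1}$ between the ends of $e_i$. Then*

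$$S_{1/2}(B)\le\sum_{i=1}^n\ln\big(1+M\tanh\beta\ell_i\big). \tag{7}$$

*A term with finite $\ell_i$ is strictly less than $\ln(M+1)$ and is at most $\ln(1+\ell_i)$.*

*(b) We have $S(B)\le S(\partial B)$. For any set $Q=\{v_1,v_2,\dots\}$, let $d_i$ be the distance in $G$ from $v_i$ to $\{v_1,\dots,v_{i-1}\}$. Then*

$$S(Q)\le\ln(zM+1)+\sum_{i\ge2}\big(1+\ln(zd_i)\big). \tag{8}$$

*Proof.* (a) Regard $\Psi$ as an integral kernel between the spinors of $B$ and those of $E$. In terms of its trace norm and Hilbert–Schmidt norm,

$$S_{1/2}=2\ln\frac{\|\Psi\|_1}{\|\Psi\|_2},\qquad \|\Psi\|_2^2=Z(G).$$

Let $\Psi_B$ and $\Psi_E$ be the products over the edges inside $B$ and inside $E$. Expand each cut factor $(x_kx_l+y_ky_l)^M$ binomially, giving the square root of each binomial coefficient to either side. This yields

$$\Psi=\sum_a\Psi_Bf_a\otimes\Psi_Ef'_a,\qquad \sum_a|f_a|^2=\sum_a|f'_a|^2=1\quad\text{pointwise}.$$

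By the Cauchy–Schwarz inequality,

$$\|\Psi\|_1\le\sum_a\|\Psi_Bf_a\|_2\,\|\Psi_Ef'_a\|_2\le Z(G_0)^{1/2}.$$

It follows that

$$S_{1/2}\le\ln\frac{Z(G_0)}{Z(G)}=-\sum_i\ln\langle W_{e_i}^M\rangle_{G_{i-1}} . \tag{9}$$

Now apply (3) to each graph $G_{i-1}$. The last claim follows from $\tanh\beta\ell<1$ and $M\tanh\beta\ell\le M\beta\ell\le\ell$.

(b) Given $\Omega_B$, the environment is in a pure state that depends only on $\Omega_{\partial B}$. So $S(B)=S(E)=I(\Omega_{\partial B}:E)\le S(\partial B)$ by (M2).

For (8), let $o$ be an earlier site nearest to $v=v_i$. By data processing, $S(v_i|v_1\dots v_{i-1})\le S(v|\Omega_o)$. Use the basis (2) with its axis along $\Omega_o$. In the state $|j\rangle$, the mean of $\tau_{vo}$ is $(j+1)/(N_v+2)$. So the mean occupation $\bar\jmath$ satisfies

$$\bar\jmath+1=(N_v+2)\langle\tau_{vo}\rangle\le zd_i \tag{10}$$

by (4). Thus $S(v|\Omega_o)\le g(\bar\jmath)\le1+\ln(zd_i)$. Summing over $i$ gives (8). ∎

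The middle expression in (9) is a classical interface free energy. Such free energies also govern the entanglement of Rokhsar–Kivelson states [19].

### 3.3. Lattices

Suppose the cut edges can be ordered so that each, after the first, lies on a cycle of length $\mathcal P$ whose other cut edges come earlier. This holds in two common situations.

* $B$ and $E$ are connected parts of a planar piece of the square or hexagonal lattice whose bounded faces are plaquettes. The cut is then a simple cycle of the dual graph. We follow it, starting from the outer face if that face is visited. Here $\mathcal P=4$ or $6$.
* $B$ is a cube in $\mathbb Z^d$, $d\ge2$, surrounded by $E$. Each plaquette contains zero or two cut edges, and the plaquettes connect all the cut edges. Here $\mathcal P=4$.

**Corollary.** *Under this condition, for $q\ge1/2$ and every $M$,*

$$\frac n{32z^4}\le S_q(B)\le\ln(M+1)+(n-1)\ln\big[1+M\tanh(\mathcal P-1)\beta\big]\le\ln(M+1)+(n-1)\ln\mathcal P .$$

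For $M=1$, the upper coefficient is $\ln\frac{27}{14}$ on the square lattice and $\ln\frac{243}{122}$ on the hexagonal lattice. Both are less than $\ln2$, which proves the conjecture of [11]. No reflection symmetry is needed.

## 4. Reduction to Finite Boxes

### 4.1. Localization of the Entropy

Let $\Lambda_1,\dots,\Lambda_m$ be disjoint sets of vertices, called *boxes*, with no edges between different boxes. Let $A$ be the set of all other vertices. Define

$$Q=A\cap\partial B,\quad Q'=A\cap\partial E,\quad Y_j=\Lambda_j\cap\partial B,\quad Y'_j=\Lambda_j\cap\partial E,$$

$$s_j=S(\Lambda_j\cap B\,|\,\Omega_A).$$

For each box we may choose reference sites $o_j\in Q$ and $o_j'\in Q'$, or omit them.

**Lemma 3.**

$$0\le S(B)-\sum_js_j\le S(Q)+S(Q')+\sum_j\Big[I(\Omega_{Y_j}:\Omega_A|\Omega_{o_j})+I(\Omega_{Y'_j}:\Omega_A|\Omega_{o'_j})\Big].$$

*Proof.* Measure first $A\cap B$ and then $A\cap E$. The state is pure at each stage, and at the end it is a product over the boxes. Hence

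$$S(B)=I(\Omega_{A\cap B}:E)+I(\Omega_{A\cap E}:B\setminus A\,|\,\Omega_{A\cap B})+\sum_js_j . \tag{11}$$

This gives the lower bound.

Put $Y=\bigcup_jY_j$. Given $\Omega_B$, the state of $E$ depends only on $(\Omega_Q,\Omega_Y)$. The chain rule, (M2) and data processing bound the first term of (11) by

$$S(Q)+I(\Omega_{A\cap B}:\Omega_Y|\Omega_Q)\le S(Q)+\sum_jh(\Omega_{Y_j}|\Omega_{o_j})-h(\Omega_Y|\Omega_A).$$

The boxes are independent given $\Omega_A$, so the last entropy is $\sum_jh(\Omega_{Y_j}|\Omega_A)$. This gives the unprimed terms.

For the second term of (11), exchange the roles of $B$ and $E$, and condition on $\Omega_{A\cap B}$ throughout. The extra conditioning can only decrease $S(Q')$ and $h(\Omega_{Y'_j}|\Omega_{o'_j})$. This gives the primed terms. ∎

### 4.2. The Large Spin Limit of a Box

Fix a connected box $\Lambda$, its division between $B$ and $E$, and its edges to a non-empty set of neighbors $\partial^+\Lambda\subset A$. The rest of the bipartite graph is arbitrary and may depend on $M$.

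Let $\mathcal A$ be the adjacency matrix of $\Lambda$ and let $D=\operatorname{diag}(z_v)$. The Dirichlet Laplacian $\Delta=D-\mathcal A$ is positive definite. Let $s^{\rm G}(\Lambda)$ be the entanglement entropy between $\Lambda\cap B$ and $\Lambda\cap E$ in the Gaussian state

$$\exp\big(\tfrac12a^\dagger Ta^\dagger\big)|0\rangle,\qquad T=D^{-1/2}\mathcal AD^{-1/2}. \tag{12}$$

**Lemma 4.** *The following hold as $M\to\infty$, uniformly in the rest of the graph.*

*(a) $S(\Lambda\cap B|\Omega_A)\to s^{\rm G}(\Lambda)$.*

*(b) For $Y\subset\Lambda$ and $o\in\partial^+\Lambda$,*

$$\limsup I(\Omega_Y:\Omega_A|\Omega_o)\le\sup_\Phi\,\ln\det\big(1+2z\,\mathbb E\,\Phi_Y\Phi_Y^*\big).$$

*The supremum is over random complex functions $\Phi$ that are harmonic in $\Lambda$ and satisfy $\mathbb E|\Phi_a|^2\le\operatorname{dist}(a,o)$ on $\partial^+\Lambda$. Distances are measured in $\Lambda\cup\partial^+\Lambda$.*

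*Proof.* Rotate all $\hat u_v$ together so that $\Omega_o$ is the north pole. Up to phases, write

$$\hat u_v=\big(\sqrt{1-|w_v|^2/M},\;w_v/\sqrt M\big).$$

Then $|w_v|^2=M\tau_{vo}$, and the uniform measure is $d^2w/(\pi M)$. By (4), $\langle|w_v|^2\rangle\le\operatorname{dist}(v,o)$ and the fourth moments are bounded. In particular, the boundary values $(w_a)_{a\in\partial^+\Lambda}$ are tight.

Consider a sequence $M\to\infty$ along which the boundary values converge. Taking the product over the edges that meet $\Lambda$, we have

$$\prod(1-\tau_{kl})^M\longrightarrow\exp\Big(-\sum|w_k-w_l|^2\Big).$$

The left side is at most $\exp(-M\sum\tau_{kl})$. By the triangle inequality for $\sqrt\tau$, this is at most $C\exp(-c\sum_{v\in\Lambda}|w_v|^2)$. So dominated convergence applies. The conditional density of $w_\Lambda$, its marginals and its moments converge to those of a complex Gaussian. Its covariance is $\Gamma=\Delta^{-1}$, and its mean is the harmonic extension $\Phi$ of the boundary values.

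(a) Put $\zeta_v=\sqrt M\,y_v/x_v$. The conditional state is proportional to

$$\prod_{v\in\Lambda}x_v^{N_v}\;\prod(1+\zeta_k\zeta_l/M)^M .$$

The second product tends to $\exp\sum\zeta_k\zeta_l$, locally uniformly. The basis vector (2), divided by $x_v^{N_v}$, tends to $(z_v^j/j!)^{1/2}\zeta_v^j$.

So each component of the state converges to the corresponding component of (12), with linear terms added in the exponent. The dominated convergence above shows that the norms converge as well, to the Bargmann norm with weight $\prod_v(z_v/\pi)e^{-z_v|\zeta_v|^2}$. The states therefore converge in norm.

Their mean occupations are bounded, by the identity in (10). Entropy is continuous under such a bound [20]. The linear terms only displace the individual modes, so the entropy tends to $s^{\rm G}(\Lambda)$. This convergence is uniform on bounded sets of boundary values, since it holds along every convergent sequence.

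For arbitrary boundary values, the entropy is at most $\sum_v[1+\ln(1+\bar\jmath_v)]$. The conditional occupations $\bar\jmath_v$ have bounded averages by (10). The entropies are thus uniformly integrable, and (a) follows.

(b) Pass to a subsequence along which the boundary values converge in law. The mutual information equals $h(w_Y|\Omega_o)-h(w_Y|\Omega_A)$, where we now use Lebesgue measure.

The first term is at most $\ln\det(\pi e\langle w_Yw_Y^*\rangle)$. Because the fourth moments are bounded, $\langle w_Yw_Y^*\rangle\to\Gamma_{YY}+K$, where $K=\mathbb E\,\Phi_Y\Phi_Y^*$.

By (M1), the conditional density $f$ of $w_Y$ is bounded by a constant $\kappa$ independent of $M$. Apply Fatou's lemma to $-f\ln(f/\kappa)\ge0$. This gives $\liminf h(w_Y|\Omega_A)\ge\ln\det(\pi e\,\Gamma_{YY})$.

The limit superior of the difference is at most $\ln\det(1+\Gamma_{YY}^{-1}K)$. Since $\Delta\le2z$, we have $\Gamma_{YY}^{-1}\le2z$, which proves (b). ∎

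## 5. The Cayley Tree

Let $B_R$, $R\ge1$, be the ball of radius $R$ in a larger ball of the tree of degree $z=b+1\ge3$. It has $\mathcal N=zb^{R-1}$ boundary sites and $n=b\mathcal N$ cut edges. The degeneracy formula of [7] gives $deg=(bM+1)^{\mathcal N}$.

The $M+1$ states of a branch outside $B_R$ have an $SU(2)$-invariant Gram matrix, which is scalar by Schur's lemma. Each such branch can therefore be replaced by a single end spin $M/2$, as in [10].

Let $s_r$ be the entanglement entropy of a branch that contains $b^r$ boundary sites, after the parent of its root has been measured. By rotation invariance it does not depend on the outcome, and it does not depend on $R$.

**Theorem 3.** *There is a constant $\alpha=\alpha(z,M)$ such that*

$$|S(B_R)-\alpha\mathcal N|\le z\ln(M+1),\qquad H_1(p)\le\alpha<\ln(bM+1),$$

*with $p$ as in Theorem 1. For every $r$ and $M$ we have $0\le\alpha-s_r/b^r\le b^{-r}\ln8$. Moreover,*

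$$\lim_{M\to\infty}\alpha=(b-1)\sum_{j\ge1}b^{-j}\,g(b+b^2+\dots+b^j). \tag{13}$$

The coefficient per cut edge, $\alpha/b$, thus lies strictly between $0$ and $\ln(M+1)$.

*Proof.* Take $r<R$ and $A=B_{R-r-1}$. The boxes are the $m=\mathcal N/b^r$ branches attached to $A$. Call their roots $v_1,\dots,v_m$, in depth-first order. By (11), $S(B_R)=ms_r+I(\Omega_A:E)$.

The roots separate $A$ from $E$, and they are independent given $\Omega_A$. Hence

$$I(\Omega_A:E)\le\sum_i\big[h(\Omega_{v_i}|\Omega_{v_1},\dots,\Omega_{v_{i-1}})-h(\Omega_{v_i}|\Omega_A)\big].$$

Given $\Omega_A$, a root has density $(M+1)W^M$. Its entropy is $-\ln(M+1)+M/(M+1)$. So each term of the sum is at most $\ln(M+1)$.

For $i\ge2$, let $d_i$ be the distance from $v_i$ to the nearest earlier root. Maximizing the entropy at fixed $\langle\tau\rangle$ and using (4), the first entropy in the $i$th term is at most $1+\ln[d_i/(M+2)]$. So this term is also at most $\ln(2d_i)$.

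At most $mb^{-j}$ of the $d_i$ exceed $2j$. Therefore $\sum d_i\le4m$, and $\sum\ln(2d_i)\le m\ln8$ by concavity. We conclude that

$$0\le\frac{S(B_R)}{\mathcal N}-\frac{s_r}{b^r}\le\min\Big\{\frac{\ln(M+1)}{b^r},\ \frac{\ln8}{b^r}+\frac{\ln(M+1)}{\mathcal N}\Big\}.$$

Let $R\to\infty$ and then $r\to\infty$. This shows that $\alpha=\lim S(B_R)/\mathcal N$ exists and is approximated by $s_r/b^r$ as claimed. Taking $r=R-1$ in the first bound, both $S(B_R)$ and $\alpha\mathcal N$ lie between $zs_{R-1}$ and $zs_{R-1}+z\ln(M+1)$.

One cut edge per boundary site forms a separated set, so $\alpha\ge H_1(p)$ by Theorem 1.

For the upper bound we use subadditivity, following [10]. The $b$ end spins at one boundary site are supported in their symmetric subspace, of dimension $bM+1$. Group together the end spins of $b$ sibling boundary sites. By (3), end spins of different siblings are correlated. The group is therefore not maximally mixed on the product of these subspaces. Its entropy, which does not depend on $R$, is less than $b\ln(bM+1)$. So $\alpha<\ln(bM+1)$.

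It remains to prove (13). By Lemma 4(a), $s_r$ tends to the entropy of the end modes in the state (12). Their state is a Gaussian mixture of coherent states, whose amplitudes are the variables $\zeta_k$ at the adjacent boundary sites. Such a mixture has entropy $\operatorname{tr}g(\text{covariance})$.

The entry $(\Delta^{-1})_{kk'}$ counts the common edges of the paths from the measured site to $k$ and to $k'$. On the $b^r$ boundary sites, this matrix has the eigenvalue $1+b+\dots+b^{j-1}$ with multiplicity $(b-1)b^{r-j}$, for $1\le j\le r$. It has one further eigenvalue $1+b+\dots+b^r$. Each amplitude is shared by $b$ end modes, which multiplies the eigenvalues by $b$.

The error $b^{-r}\ln8$ is uniform in $M$, so letting $r\to\infty$ gives (13). ∎

## 6. The Hexagonal Lattice

In this section $M=1$. Let $\Lambda_L$ consist of the hexagons within $L-1$ steps of a given hexagon, together with the edges attached to them. We use the following result.

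**Indistinguishability** ([15], Theorem 1.1). *There is a state $\omega$ of the infinite lattice with the following property. Let $K>25$ and $L>K+52$. In every normalized ground state of the block Hamiltonian of $\Lambda_L$, an observable $O$ supported in $\Lambda_{K-1}$ has expectation within $2\|O\|Fe^F$ of $\omega(O)$, where $F=1.8(2K+1)e^{-0.0172(L-K)}$.*

**Theorem 4.** *Let $B_R$ be the set of sites in a disc of radius $R$. Let $G$ be any finite piece of the hexagonal lattice containing the concentric disc of radius $2R$. Then $\alpha=\lim_{R\to\infty}S(B_R)/n$ exists, and*

$$0<\frac{H_1(1/10)}{13}\le\alpha\le\ln\frac{243}{122}<\ln2 .$$

*Proof.* For large $R$, both $B_R$ and its complement in the lattice are connected, as one sees by stepping greedily toward or away from the center. The cut is thus a simple dual cycle through faces of $G$. The bounds follow from Theorem 1, (6) and the Corollary. We now prove that the limit exists.

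*Choice of boxes.* Fix $\delta>0$. A line not parallel to a lattice vector is equidistributed modulo the lattice, uniformly in its starting point. So there is a length $L_0\ge1$ with the following property, for all normal directions $\theta$ outside a set of measure $\delta$. Every segment of length $L_0$ with normal $\theta$ passes within $\delta$ of the center of a hexagon, and it has at most $C\delta L_0$ sites within distance $2\delta$.

Here and below, $C$ and the constants in $O(\cdot)$ are absolute. With a little slack, these conditions are stable under small changes of $\theta$. We may therefore take the exceptional set to be a finite union of arcs.

Fix $L\ge\max(L_0/\delta,\delta^{-2})$, large enough for the estimates below. Let $c_L(\theta)\asymp L$ be the length of the central chord with normal $\theta$ in the convex hull of $\Lambda_L$. As $R\to\infty$, the circle becomes straight on the scale $L$.

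Outside the exceptional arcs, place translates of $\Lambda_L$ one after another along the circle. Choose each center within $\delta$ of the circle, at distance $c_L(\theta)+O(L_0)$ from the previous one. The hull is convex and centrally symmetric, so this can be done with boxes that do not touch. There are $O(R/L)$ boxes, and $|Q|+|Q'|=O(\delta R)$. Hence $S(Q)+S(Q')=O(\delta R)$.

*The error in Lemma 3.* We omit the reference sites. Given $\Omega_A$, each box is in a ground state of its block Hamiltonian. Take $K=L-\lceil\sqrt L\rceil$, so that $F$ decays faster than any power of $L$.

Consider the $O(L)$ sites of $Y_j$ in the inner region $\Lambda_{K-1}$. Their conditional states are all within trace distance $O(F)$ of $\omega$. By Fannes' inequality [16], their mutual information with $\Omega_A$ is $o(1)$ as $L\to\infty$. The other $O(\sqrt L)$ sites of $Y_j$ add at most $\ln4$ each, by (M1). The same holds for $Y'_j$. Lemma 3 gives

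$$S(B_R)=\sum_js_j+O(\delta R).$$

*The box entropies.* The quantity $s_j$ is determined by the pattern $\Lambda_j\cap B_R$ and by the law of the outcomes on $\partial^+\Lambda_j$. As $R\to\infty$, this law converges to its value in $\omega$, uniformly in $j$. This follows from indistinguishability applied to a much larger box.

Let $\phi_L(\theta)=O(L)$ be the box entropy computed with this limiting law, when the block is the half-plane through the center with normal $\theta$. It is a piecewise constant function of $\theta$. The actual pattern differs from the half-plane pattern at $O(\delta L)$ sites. Moving one site across the cut changes the entropy by at most $\ln4$. Thus $s_j=\phi_L(\theta_j)+O(\delta L)$ for large $R$.

Summing along the circle, we obtain

$$\limsup_{R\to\infty}\Big|\frac{S(B_R)}R-\int_0^{2\pi}\frac{\phi_L(\theta)}{c_L(\theta)}\,d\theta\Big|\le C\delta .$$

The upper and lower limits of $S(B_R)/R$ therefore differ by at most $2C\delta$. Since $\delta$ is arbitrary, the limit exists.

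The same argument, with the number of cut edges in a box in place of its entropy, shows that $n/R$ converges. Its limit is positive because $n\asymp R$. ∎

## 7. The Hypercubic Lattice

Let $d\ge2$. For $k\in[0,\pi]^{d-1}$ put $c(k)=\sum_i\cos k_i$, and define

$$\alpha_d=\int_{[0,\pi]^{d-1}}g\big(\sinh^2r(k)\big)\frac{dk}{\pi^{d-1}},\qquad r(k)=\frac18\ln\frac{(d+1)^2-c(k)^2}{(d-1)^2-c(k)^2}. \tag{14}$$

For the square lattice, $r(k)=\frac18\ln(1+8/\sin^2k)$.

**Theorem 5.** *Let $B_R$ be a cube of side $R$. Let $G$ be any finite piece of $\mathbb Z^d$ containing the concentric cube of side $3R$. For every $\varepsilon>0$ there are $M_0$ and $R_0$ such that*

$$|S(B_R)-\alpha_d\,n|\le\varepsilon n+2\ln(2dM+1)\qquad\text{for all }M\ge M_0,\ R\ge R_0 .$$

*In particular, both $\liminf_RS/n$ and $\limsup_RS/n$ tend to $\alpha_d$ as $M\to\infty$.*

*Proof.* Constants may depend on $d$. We use the box

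$$\Lambda=\{1,\dots,L\}^{d-1}\times\{-L+1,\dots,L\},$$

with the block occupying $x_d\ge1$. Tile the faces of $B_R$ with copies of $\Lambda$ at period $L+1$, keeping a distance $2L$ from the boundary of each face. For $R\gg L^2$ there are $(1+O(1/L))\,n/L^{d-1}$ boxes, and $|Q|+|Q'|=O(n/L)$.

Each of $Q$ and $Q'$ can be ordered with all $d_i=O(L)$. By (8),

$$S(Q)+S(Q')\le2\ln(2dM+1)+O(nL^{-1}\ln L). \tag{15}$$

Choose $o_j$ and $o'_j$ in $\partial^+\Lambda_j$.

*The mutual information.* Let $Y$ be the layer $x_d=1$ of $\Lambda$; the layer $x_d=0$ is treated in the same way. Let $\Phi$ be as in Lemma 4(b). Then $\mathbb E|\Phi_v|^2\le CL$ throughout the box.

We use the difference estimate for discrete harmonic functions ([21], Theorem 1.7.1). If $f$ is harmonic in a ball of radius $t$ about $v$, then $|f(v)-f(v')|\le C\|f\|_\infty/t$ for each neighbor $v'$ of $v$. Equivalently, the exit distributions from $v$ and $v'$ differ by at most $C/t$ in $\ell^1$. For neighbors at distance at least $L^{3/4}$ from $\partial^+\Lambda$, Minkowski's inequality then gives

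$$\big(\mathbb E|\Phi_v-\Phi_{v'}|^2\big)^{1/2}\le CL^{-3/4}L^{1/2}=CL^{-1/4}.$$

Apart from a rim of width $O(L^{3/4})$, divide $Y$ into cells of side $\lfloor L^{1/8}\rfloor$. Let $\Phi'$ equal $\Phi$ on the rim. On each cell, let $\Phi'$ equal the value of $\Phi$ at one corner. Let $K'$ and $K''$ be the second moment matrices of $\Phi'$ and $\Phi_Y-\Phi'$. Then

$$\operatorname{rank}K'\le C|Y|L^{-1/8},\qquad\|K'\|\le CL^d,\qquad\operatorname{tr}K''\le C|Y|L^{-1/4}.$$

Since $\mathbb E\,\Phi_Y\Phi_Y^*\le2K'+2K''$, the bound in Lemma 4(b) is at most

$$\ln\det(1+4zK')+4z\operatorname{tr}K''=O\big(|Y|L^{-1/8}\ln L\big).$$

Now combine Lemma 3, Lemma 4 and (15). For fixed $L$ and all large $M$ and $R$,

$$\Big|S(B_R)-n\,\frac{s^{\rm G}(\Lambda)}{L^{d-1}}\Big|\le2\ln(2dM+1)+Cn\,L^{-1/8}\ln L+\frac{Cn}{L}\,\frac{s^{\rm G}(\Lambda)}{L^{d-1}}. \tag{16}$$

It remains to show that $s^{\rm G}(\Lambda)/L^{d-1}\to\alpha_d$.

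*The Gaussian entropy.* The sine transform parallel to the cut acts separately on its two sides. It splits (12) into independent chains of length $2L$, labeled by $k\in\frac\pi{L+1}\{1,\dots,L\}^{d-1}$. On each chain, $T=(2c(k)+\mathcal A_{\rm chain})/2d$.

In position variables the wave function is $\exp(-\frac12xVx)$, with $V=(1-T)(1+T)^{-1}$. By the standard formula [22], the entropy is $\sum g((\mu-1)/2)$. The sum runs over the eigenvalues $\mu^2$ of

$$(V^{-1})_{BB}V_{BB}=1-(V^{-1})_{BE}V_{EB}.$$

Identify the two halves of the chain by reflection, and let $e$ be the unit vector at the cut. Put $t=1/2d$, $\mathcal R_\pm=(1\mp T_{BB})^{-1}$ and $\gamma_\pm=t\,e^{\mathsf T}\mathcal R_\pm e$. The coupling between the halves is $t\,ee^{\mathsf T}$, so the rank-one inversion formula gives

$$(V^{-1})_{BE}=\frac{2t\,\mathcal R_+ee^{\mathsf T}\mathcal R_+}{1-\gamma_+^2},\qquad V_{EB}=-\frac{2t\,\mathcal R_-ee^{\mathsf T}\mathcal R_-}{1-\gamma_-^2}.$$

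Only one eigenvalue differs from $1$. Using $2\mathcal R_+\mathcal R_-=\mathcal R_++\mathcal R_-$, we find

$$\mu^2=1+\frac{(\gamma_++\gamma_-)^2}{(1-\gamma_+^2)(1-\gamma_-^2)},\qquad\mu=\cosh\big(\operatorname{artanh}\gamma_++\operatorname{artanh}\gamma_-\big).$$

Solving the recurrence along the half chain gives

$$\gamma_\pm=\frac{\sinh L\kappa_\pm}{\sinh(L+1)\kappa_\pm},\qquad\cosh\kappa_\pm=d\mp c(k).$$

As $L\to\infty$, $\gamma_\pm$ increases to $e^{-\kappa_\pm}$, and

$$\operatorname{artanh}e^{-\kappa_\pm}=\frac14\ln\frac{d+1\mp c}{d-1\mp c}.$$

Hence $(\mu-1)/2$ increases to $\sinh^2r(k)$.

The convergence is uniform away from the two points where $|c|=d-1$. Near those points, the limiting integrand dominates and has only logarithmic singularities. The Riemann sums therefore converge to (14). Choosing $L$ large in (16) completes the proof. ∎

## 8. Summary

We have replaced the degeneracy bound (1) by a two-sided area law with constants that do not depend on the spin. The lower bound holds for every block in every graph of bounded degree. On bipartite lattices, short cycles across the cut lower the entropy by an amount proportional to the boundary. The density matrix of a large block is therefore not proportional to the projector onto the ground space of the block Hamiltonian, in contrast to the chain.

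For the Cayley tree and the hexagonal disc, the coefficient exists and satisfies the inequalities expected in [7]. As the spin grows, $\ln(deg)$ per cut edge diverges. The true entropy per cut edge tends instead to a finite value, given by (13) divided by $b$ for the tree and by (14) for $\mathbb Z^d$.

Several problems remain open. On $\mathbb Z^d$ at fixed $M$, we control the upper and lower limits of $S/n$ but have not proved that they coincide. We have no closed formula for the coefficient at finite $M$. The upper bounds use bipartiteness through Lemma 1, and it would be interesting to know whether they hold on frustrated lattices.
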